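# Rays in a weakly corrugated waveguide: a linear law for the channel capacity

Claude

*Autonomous unpublished manuscript*

**Abstract.** The channel capacity $C$ of a 2D waveguide with upper wall $z=1+\epsilon f(x)$ is the phase space average of the Lyapunov exponent of its rays. For every smooth periodic $f$ it is proved that $C\le\gamma\epsilon+o(\epsilon)$, where $\gamma=2\int_0^\infty h(K)K^{-2}dK$ is finite and $h(K)$ is the metric entropy of the standard map with kick $Kf'$. Equality, $C=\gamma\epsilon+o(\epsilon)$, is proved when the wall also carries a typical static quasi-periodic imperfection of size $\epsilon^A$, with $A$ arbitrarily large. For the cosine corrugation $\gamma>0$.

> A shallow corrugation hardly deflects a steep ray. A grazing ray travels so far between reflections that a small deflection changes completely the point where it next meets the wall. We show that, to leading order, the capacity is produced by the rays whose inclination is comparable with the square root of the corrugation depth. They fill a fraction of phase space proportional to the depth, and at each inclination they follow a standard map. This gives a linear upper bound with a definite slope. The bound can fail to be attained only if the error growth accumulated along an orbit is later undone. An imperfection of the wall, smaller than any prescribed power of the depth, is enough to exclude such cancellations at all times.

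## I. Introduction

Gradoni, Panichi and Turchetti [1] studied rays between the mirrors $z=0$ and $z=1+\epsilon f(x)$ by means of the Lyapunov and reversibility errors. They interpreted the phase space average $C$ of the maximal Lyapunov exponent as a Shannon channel capacity. For $f=\cos x$ they fitted $C\simeq2.4\epsilon-1.6\epsilon^2$ on $0\le\epsilon\le1/2$, using orbits of up to 200 iterations. Such a computation cannot decide the behaviour as $\epsilon\to0$, because even a regular orbit of length $n$ contributes about $n^{-1}\log n$.

The scaling of the chaotic sea of this guide was investigated by Leonel [2] with a simplified map. Replacing such a map locally by a standard map, and averaging the local entropy over a chaotic layer, are heuristic procedures going back to Chirikov [3]; see also [4].

Rigorous lower bounds are difficult, since Lyapunov exponents can collapse under small perturbations [5]. Positive exponents were obtained for the standard map with noise [6], for special perturbations of conservative maps [7], and for a dense set of convex billiards [8]. In 2026 the standard map itself was shown to have positive entropy at all large parameters [9], and Slijepčević [10] obtained $h(K)=\log K+O(1)$. These results do not determine the capacity of the waveguide, where the local parameter varies along an orbit and need not remain large. We know of no earlier rigorous scaling law for $C$.

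We prove that the slope is governed by

$$\gamma=2\int_0^\infty \frac{h(K)}{K^2}\,dK. \tag{1}$$

The inequality $C\le\gamma\epsilon+o(\epsilon)$ holds for the periodic guide and for all sufficiently small imperfections of it. Equality holds for a typical imperfection of size $\epsilon^A$. The imperfection is a fixed deformation of the wall, so the rays remain deterministic, and the infinite time limit is taken before $\epsilon\to0$. We do not prove the lower bound for the perfectly periodic guide.

Several tools are borrowed. Steep rays are treated by Lochak's covering with resonances [11] and the interpolating vector fields of Gelfreich and Vieiro [12], who also combined the two. Intermediate times are reached with the avalanche principle of Goldstein and Schlag [13]. Cancellations are excluded by an estimate of Wegner type [14], in the spirit of the stability of exponents under noise [6,15]. The losses are summed over doublings of time, as in [9,10].

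Section II derives the reflection map and Section III defines the capacity. Sections IV and V deal with steep and grazing rays, and Section VI with the imperfection. The scaling law is stated precisely and proved in Section VII, and Section VIII contains the conclusions. Two constructions are left to the appendices.

## II. The 2D waveguide

The guide is the region $0\le z\le1+w(x)$, with

$$w(x)=\epsilon f(x)+R(x,\alpha x+\phi),\qquad \alpha=\tfrac12(\sqrt5-1). \tag{2}$$

Here $f$ is $C^\infty$ and $2\pi$-periodic, and $R$ is a function on $\mathbb T^2=(\mathbb R/2\pi\mathbb Z)^2$. We call $R$ *admissible* if $\|R\|_{C^{20}}\le\epsilon^{20}$. The guide of [1] has $R=0$. All estimates are for small $\epsilon$, uniformly in $\phi$ and in admissible $R$. We fix $D\ge1$ such that $|w|,|w'|,|w''|\le D\epsilon$.

A ray leaving the lower wall at $x$ with velocity $(\cos\theta,\sin\theta)$ has the state $\mathbf x=(X,v_x)$, where $X=(x,\alpha x+\phi)\in\mathbb T^2$ and $v_x=\cos\theta$. Let $M$ be the map giving the next reflection on the lower wall. Its tangent map is always taken at fixed $\phi$.

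We use the following standard properties of billiards [16].

- The collision map is defined almost everywhere. It preserves the flux measure, which is $\sqrt{1+w'^2}\,\sin\psi\,dX\,d\psi$ on the upper wall and $\sin\psi\,dX\,d\psi$ on the lower one. Here $\psi$ is the angle between ray and wall.
- Its return map $M$ preserves the normalized Lebesgue measure $\mu$ on $\mathbb T^2\times(-1,1)$.
- The integral of the free path is at most the phase volume of the flow. The mean path length per iteration of $M$ is therefore $O(1)$.

In Jacobi coordinates (transverse displacement and angle), a flight of length $\tau$ and a reflection on the upper wall act, up to sign, by

$$\begin{pmatrix}1&\tau\\0&1\end{pmatrix},\qquad \begin{pmatrix}1&0\\ \beta&1\end{pmatrix},\qquad \beta=\frac{2w''}{(1+w'^2)^{3/2}\sin\psi}. \tag{3}$$

On the lower wall $\beta=0$.

A reflection changes the inclination of a ray by at most $2D\epsilon$, and a chord of the upper wall has slope at most $D\epsilon$. Outside $\mathcal S=\{\sin\theta\le10D\epsilon\}$ there is thus exactly one upper reflection per iteration. For a ray starting in $\mathcal S$, all segments up to the return have inclination $O(\epsilon)$. In both cases one iteration changes $\theta$ by $O(\epsilon)$.

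We introduce

$$\omega=2\cot\theta,\qquad u=x+\frac\omega2,\qquad K=\epsilon(4+\omega^2)=\frac{4\epsilon}{\sin^2\theta}.$$

Under $\mu$, the variable $u$ mod $2\pi$ is uniform and independent of $\omega$. The density of $\omega$ and the distribution of $K$ are

$$\varrho(\omega)=2(4+\omega^2)^{-3/2},\qquad \mu(K>t)=1-\sqrt{1-4\epsilon/t}\quad(t\ge4\epsilon). \tag{4}$$

Outside $\mathcal S$, let $y$ be the abscissa of the upper reflection. The new angle is $\theta-2\arctan w'(y)$. With $b=2w'(y)/(1-w'(y)^2)$, the image $(\bar u,\bar\omega)$ is given by

$$y=u+\frac\omega2w(y),\qquad \bar\omega=\omega+\frac{(4+\omega^2)\,b}{2-\omega b},\qquad \bar u=u+\bar\omega+\frac{\omega+\bar\omega}2\,w(y). \tag{5}$$

On any region where $K$ is bounded, (5) has three consequences.

**(i)** Let $M_0$ be the map for $R=0$. Then $M_0(u,\omega)-(u+\omega,\omega)$ is a smooth function of $u,\epsilon,\epsilon\omega,K$, and it vanishes when the last three do. These three quantities and their $\omega$-derivatives are $O(K)$. Hence the difference is $O(K)$, together with its derivatives of any fixed order.

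**(ii)** An admissible $R$ changes $M$ and $DM$ by $O(\epsilon^{19})$, since $\omega^2=O(1/\epsilon)$.

**(iii)** Both $\epsilon\omega$ and $dK/d\omega$ are $O(\sqrt\epsilon)$. Hence $M$ and $DM$ differ by $O(\sqrt\epsilon)$ from the standard map

$$S_K(u,\omega)=\bigl(u+\omega+Kf'(u),\ \omega+Kf'(u)\bigr)$$

and its derivative, with $K$ frozen at its local value.

## III. Dynamical indicators

### A. Lyapunov error and capacity

The Lyapunov error of [1] is defined by $E_{L\,n}^2=\mathrm{Tr}[(DM^n)^TDM^n]$ in the coordinates $(x,v_x)$. The capacity is

$$C=\lim_{n\to\infty}\frac1n\int\log E_{L\,n}\,d\mu .$$

We normalize every Jacobian matrix to be unimodular, dividing it by $|\det|^{1/2}$. Its norm is then at least 1 and equals the norm of its inverse. Let $L_n$ be the normalized matrix of $DM^n$ in the coordinates $(u,\omega)$, and put

$$L=L_1,\qquad \ell_n=\frac1n\log\|L_n\|\ge0.$$

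The changes between $(x,v_x)$, $(u,\omega)$ and Jacobi coordinates have norms $O(\sin^{-2}\theta)$, whose logarithms are integrable. We show below that $\log\|L\|$ is integrable. Kingman's theorem then gives $\ell_n\to\lambda$ almost everywhere, and

$$C=\int\lambda\,d\mu=\inf_n\int\ell_n\,d\mu. \tag{6}$$

### B. Nearly horizontal rays

Outside $\mathcal S$ we have $|\omega w'|\le1/5$ and $|\omega b|\le1/2$. Differentiation of (5) gives $\|L\|=O(1+K)$ there.

On $\mathcal S$ we use (3). The collisions of rays starting in $\mathcal S$, up to their return, lie in a set $\sin\psi=O(\epsilon)$ of flux measure $O(\epsilon^2)$, and each belongs to only one such excursion. There are three contributions to $\int_{\mathcal S}\log\|L\|\,d\mu$:

- The reflections give $O(\epsilon^2)$, because $\log(1+|\beta|)\le2D\epsilon/\sin\psi$.
- The flights give $O(\epsilon^2\log\frac1\epsilon)$, by Jensen's inequality for $\log(1+\tau)$ and the bound on the integral of $\tau$.
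- The coordinate changes at the two ends give $O(\epsilon^2\log\frac1\epsilon)$.

This proves integrability. Together with (4) it gives, for $K_*\ge2$,

$$\int_{K\ge K_*}\log\|L\|\,d\mu\le c\,\epsilon\,\frac{\log K_*}{K_*}+O\Bigl(\epsilon^2\log\frac1\epsilon\Bigr), \tag{7}$$

where $c$ depends only on $f$.

### C. The standard map

Let $h_n(K)$ be the average of $n^{-1}\log\|DS_K^n\|$ over $\mathbb T^2$. Its limit $h(K)$ is the mean Lyapunov exponent of $S_K$, which is its metric entropy by Pesin's formula. Both are $O(\log(2+K))$. This is the function appearing in (1).

## IV. The quasi-integrable region

We construct a frame in which the tangent map of steep rays is almost an isometry. Fix a small $K_1>0$. The constants in this section depend only on $f$.

For each integer $l$ with $\kappa=\epsilon(4+l^2)\le K_1$, put $\eta=\kappa^{1/5}$. By Dirichlet's theorem, the interval $|\omega-l|\le1$ is covered by $O(\eta^{-2})$ resonant intervals

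$$\omega=\frac{2\pi p+\eta I}{q},\qquad |I|\le1,\qquad 1\le q\le\frac{2\pi}\eta, \tag{8}$$

with $p,q$ integers. For each of them Appendix B provides two objects in the coordinates $(u,I)$.

The first is an $M_0$-invariant set $U$ with $\{|I|\le1\}\subset U\subset\{|I|\le4\}$. Its boundary lies in $2q$ graphs of bounded slope.

The second is a vector field $Y$ on $|I|\le5$ such that

$$Y=(I,0)+O(\eta)\ \text{ in }C^1,\qquad L(\mathbf x)Y(\mathbf x)=Y(M\mathbf x)+O(\kappa^{12})\ \text{ on }U. \tag{9}$$

In (9) the matrix $L$ is written in the coordinates $(u,I)$, where it is bounded.

Put $\sigma=\kappa^3$. Where $|Y|\ge\sigma$, choose the unimodular frame

$$\sigma^{-3/2}\,Y,\qquad \sigma^{3/2}\,Y^\perp/|Y|^2 .$$

Elsewhere keep the coordinate frame. If $|Y|\ge\sigma$ at both $\mathbf x$ and $M\mathbf x$, the matrix of $L$ in these frames is

$$\begin{pmatrix}1+O(\sigma^3)&O(\sigma)\\O(\sigma)&1+O(\sigma^2)\end{pmatrix}. \tag{10}$$

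The first column follows from (9), whose error is $O(\sigma^4)$. The upper right entry is $O(\sigma^3/\sigma^2)$, and the last entry follows from the determinant.

Since $\partial_IY_1\ge1/2$, the set $|Y|<\sigma$ has measure $O(\sigma\varrho(l))$, and so has its preimage. On these two sets the logarithm of the norm of $L$ in the new frames is $O(\log\frac1\kappa)$.

Now list all the sets $U$ as $U_1,U_2,\dots$. Put $V_i=U_i\setminus\bigcup_{j<i}U_j$ and $V=\bigcup_iU_i$, and let $V_0$ be the complement of $V$. Each piece is $M_0$-invariant, and

$$\{K\le K_1\}\subset V\subset\{K\le2K_1\}.$$

Let $\mathcal B$ be the set of points which $M$ sends to a different piece. By (ii), their images under $M_0$ lie within $O(\epsilon^{19})$ of one of $O(\epsilon^{-2})$ boundary graphs. Thus $\mu(\mathcal B)=O(\epsilon^{17})$.

On $V_i$ use the frame belonging to $U_i$, and on $V_0$ use the coordinates $(u,\omega)$. Write $\tilde L_n$ for the tangent map in these frames. The frame changes have norms bounded by a power of $1/\epsilon$, so (6) also holds for $\tilde L_n$.

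By (10), each $V_i\setminus\mathcal B$ contributes $O(\varrho(l)\kappa^3\log\frac1\kappa)$ to the integral of $\log\|\tilde L\|$. There are $O(\kappa^{-2/5})$ pieces for each $l$, and $\varrho(l)\kappa^2=2\epsilon^2\sqrt{4+l^2}$. Therefore

$$\int_V\log\|\tilde L\|\,d\mu\le c'\epsilon^2\sum_{l^2\le K_1/\epsilon}\sqrt{4+l^2}+O(\epsilon^{16})\le c\,K_1\epsilon . \tag{11}$$

## V. The grazing region

Fix $0<K_1<K_2$ and set

$$Z=\{K_1\le K\le K_2\},\qquad Z^+=\{\tfrac12K_1\le K\le2K_2\},\qquad \gamma_Z=2\int_{K_1}^{K_2}\frac{h(K)}{K^2}dK .$$

In this section and the next, constants may depend on $Z$.

### A. Short times

In $Z^+$ one iteration changes $K$ by $O(\sqrt\epsilon)$, and the errors in (iii) are amplified by a bounded factor per step. Hence there is $c_0>0$ such that, with $n_0=\lfloor c_0\log\frac1\epsilon\rfloor$,

$$L_j(M^i\mathbf x)=DS_{K'}^j\bigl(S_{K'}^i(u,\omega)\bigr)+O(\epsilon^{1/4}) \tag{12}$$

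whenever $\mathbf x\in Z^+$, $i,j\ge0$, $i+j\le2n_0$ and $K'=K(\mathbf x)+O(\sqrt\epsilon)$.

Cut $Z$ into strips of width $2\pi$ in $\omega$. The incomplete strips have total measure $O(\epsilon^{3/2})$. Within a strip, $K$ and $\log\varrho$ vary by $O(\sqrt\epsilon)$. Choose $K'$ to be the value of $K$ at an independent $\mu$-distributed point of the same strip.

By (4), the distribution of $(K',u,\omega)$ under $\mu/\epsilon$, with $u,\omega$ taken mod $2\pi$, converges in total variation to

$$\frac{2\,dK}{K^2}\,\frac{du\,d\omega}{4\pi^2}\qquad\text{on }[K_1,K_2]\times\mathbb T^2 . \tag{13}$$

The same argument applies to $Z^+$. For fixed $n$ it follows that

$$\frac1\epsilon\int_Z\ell_n\,d\mu\ \longrightarrow\ 2\int_{K_1}^{K_2}\frac{h_n(K)}{K^2}\,dK. \tag{14}$$

With respect to (13), the bounded functions $n^{-1}\log\|DS_K^n\|$ converge in $L^1$ to an invariant function. Equation (12) therefore also gives

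$$\int_Z\ell_{n_0}d\mu=(\gamma_Z+o(1))\epsilon,\qquad \int_{Z^+}\bigl(|\ell_{n_0}\circ M^{n_0}-\ell_{n_0}|+|\ell_{2n_0}-\ell_{n_0}|\bigr)d\mu=o(\epsilon). \tag{15}$$

### B. Intermediate times

The comparison (12) is lost after a time of order $n_0$, but the growth rate survives. For every fixed $m\ge3$,

$$\int_Z\ell_{mn_0}\,d\mu\ge(\gamma_Z-o(1))\,\epsilon. \tag{16}$$

To prove this we use the avalanche principle [13, Proposition 2.2]. Suppose that $B_1,\dots,B_m\in SL(2,\mathbb R)$ satisfy $\|B_j\|\ge\Gamma>m$ and $\|B_{j+1}\|\|B_j\|<\Gamma^{1/2}\|B_{j+1}B_j\|$. Then

$$\log\|B_m\cdots B_1\|=\sum_{j=1}^{m-1}\log\|B_{j+1}B_j\|-\sum_{j=2}^{m-1}\log\|B_j\|+O(m/\Gamma).$$

Fix $0<\delta<1/10$. The first $mn_0$ iterates of $Z$ lie in $Z^+$. By (15) and invariance of $\mu$, outside a subset of $Z$ of measure $o(\epsilon)$, all the numbers $\ell_{n_0}(M^{jn_0}\mathbf x)$ and $\ell_{2n_0}(M^{jn_0}\mathbf x)$ with $0\le j<m$ are within $\delta^2$ of $a=\ell_{n_0}(\mathbf x)$.

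If $a\ge\delta$, the principle applies to the blocks of length $n_0$ with $\log\Gamma=n_0(\delta-\delta^2)$, because $4\delta^2<(\delta-\delta^2)/2$. It gives

$$\ell_{mn_0}\ge a-3\delta^2-o(1)\ge a-\delta.$$

If $a<\delta$, the bound $\ell_{mn_0}\ge a-\delta$ is trivial. Integrating and letting $\delta\to0$ proves (16).

## VI. The imperfect waveguide

Let $e_{\mathbf k}$, $\mathbf k\in\mathbb Z^2$, be the real orthonormal Fourier basis on $\mathbb T^2$, and let $\zeta_{\mathbf k}$ be independent standard Gaussian variables. Fix $A\ge21$ and an integer $s\ge23$, and take

$$R=\epsilon^A\,\Xi,\qquad \Xi=\sum_{\mathbf k}(1+|\mathbf k|^2)^{-s/2}\zeta_{\mathbf k}e_{\mathbf k}. \tag{17}$$

By Sobolev's inequality $\|\Xi\|_{C^{20}}$ has a finite second moment. Thus $R$ is admissible with probability $1-O(\epsilon^2)$.

We claim that there is a constant $B$ with the following property. With probability $1-O(\epsilon^2)$ there is a set $G\subset Z$, with $\mu(Z\setminus G)\le2\epsilon^2$, such that for all $\mathbf x\in G$, $i\ge0$ and $j\ge2$,

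$$\log\|L_{i+j}(M^{-i}\mathbf x)\|\ge\log\|L_i(M^{-i}\mathbf x)\|+\log\|L_j(\mathbf x)\|-B\log\frac{i+j}\epsilon . \tag{18}$$

The proof uses a fact established in Appendix A: for admissible $R$, the abscissa is strictly monotone along any ray through $Z^+$, in the past and in the future.

### A. Varying the curvature at one reflection

Let $\mathbf x\in Z^+$, $i\ge0$, $j\ge1$, and put $\Lambda=(i+j)/\epsilon$. Consider the arc of the ray from $M^{-i}\mathbf x$ to $M^j\mathbf x$. Cut it just before the upper reflection which follows $\mathbf x$, and use Jacobi coordinates at the cut. This gives a factorization

$$L_{i+j}(M^{-i}\mathbf x)=PQ$$

into unimodular matrices. Let $\mathbf e_1,\mathbf e_2$ be the coordinate vectors. We call $\mathbf x$ *bad* if, for some $i,j$, the arc is longer than $\Lambda^5$ or

$$\|PQ\|<\Lambda^{-B_0}\,|P\mathbf e_2|\,|Q^T\mathbf e_1|,\qquad B_0=A+5s+4. \tag{19}$$

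Fix $i,j$. The mean length of the arc is $O(i+j)$, so the first alternative has measure $O(\Lambda^{-4})$.

For the second alternative, label the ray by $\omega$ and by the phase $X_*\in\mathbb T^2$ of the upper reflection at the cut, whose abscissa we call $y$. For an admissible wall, $X_*\mapsto X$ is a diffeomorphism with Jacobian $1-\omega w'(y)/2\le2$. It therefore suffices to bound the probability at fixed $(X_*,\omega)$.

Since $\alpha$ is badly approximable, there is a small $c_1>0$ such that $(x,\alpha x)$ is at distance at least $c_1/|x|$ from $2\pi\mathbb Z^2$ for $|x|\ge1$. Put $\rho=c_1\Lambda^{-5}$ and

$$g(X_*+\xi)=\tfrac12\,\xi_1^2\,\chi(\xi/\rho),$$

where $\chi$ is a smooth cutoff, supported in the open unit disc and equal to 1 near the origin.

Adding a multiple of $g$ to $\Xi$ leaves $w(y)$ and $w'(y)$ unchanged. Within distance $\Lambda^5$ of $y$, it changes the wall only on $|x-y|<\rho$. Moreover $\|g\|_{H^s}=O(\rho^{-s})$.

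The functions multiplying $\zeta_{\mathbf k}$ in (17) form an orthonormal basis of $H^s$. Consequently $\Xi=\Xi^\perp+tg$, where $t$ is independent of $\Xi^\perp$ and Gaussian with variance $\|g\|_{H^s}^{-2}$. The density of $t$ is $O(\Lambda^{5s})$.

Fix $\Xi^\perp$. Suppose that for one value of $t$ the wall is admissible and the arc has length at most $\Lambda^5$. By monotonicity, the arc passes over $|x-y|<\rho$ only along the two segments adjacent to the reflection at $y$. Their slopes have order $\sqrt\epsilon$, so they stay below every admissible wall through the reflection point. Hence the same polygonal line is the arc for every admissible value of $t$.

Only the coefficient $\beta$ of this one reflection depends on $t$. By (3),

$$PQ=N+\beta_1t\,(P\mathbf e_2)(Q^T\mathbf e_1)^T,\qquad|\beta_1|\ge\epsilon^A,$$

where $N$, $\beta_1$, $Q$ and $P\mathbf e_2$ do not depend on $t$. Thus (19) confines $t$ to an interval of length at most $2\Lambda^{-B_0}\epsilon^{-A}$. Its probability is $O(\Lambda^{-4})$.

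The sum of $\Lambda^{-4}$ over $i,j$ is $O(\epsilon^4)$. By Markov's inequality, with probability $1-O(\epsilon^2)$ the wall is admissible and the bad set has measure at most $\epsilon^2$. We let $G$ consist of the points $\mathbf x\in Z$ whose orbit is defined and for which neither $\mathbf x$ nor $M\mathbf x$ is bad.

### B. Two consecutive reflections

Let $\mathbf x\in G$ and $j\ge2$. Write $P_0Q_0=P_1Q_1$ for the factorizations at the first and second upper reflections after $\mathbf x$. Inequality (19) fails for both.

Up to factors bounded by a fixed power of $1/\epsilon$, both $\|Q_0\|$ and $\|Q_1\|$ are comparable with $\|L_i(M^{-i}\mathbf x)\|$. In the same sense, $\|P_0\|$ and $\|P_1\|$ are comparable with $\|L_j(\mathbf x)\|$.

By (3), with $\tau\ge1$ and $|\beta|\le1$,

$$Q_1^T\mathbf e_1=\pm\bigl[(1+\tau\beta)\,Q_0^T\mathbf e_1+\tau\,Q_0^T\mathbf e_2\bigr].$$

It follows that $\|Q_0\|\le3|Q_0^T\mathbf e_1|+|Q_1^T\mathbf e_1|$. For one of the two factorizations we therefore have $\|Q\|\le\epsilon^{-c}|Q^T\mathbf e_1|$, with a constant $c$.

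For that factorization, the identity $PQ=\sum_{k=1}^2(P\mathbf e_k)(Q^T\mathbf e_k)^T$ gives

$$\|P\|\,|Q^T\mathbf e_1|\le\|PQ\|+2|P\mathbf e_2|\,\|Q\|\le(1+2\epsilon^{-c}\Lambda^{B_0})\,\|PQ\|.$$

Thus $\|P\|\|Q\|/\|PQ\|$ is bounded by a fixed power of $\Lambda$, which proves (18).

## VII. Shannon channel capacity

**Theorem.** *Let $f$ be $C^\infty$ and $2\pi$-periodic, and let $\gamma$ be given by (1).*

*(a) The constant $\gamma$ is finite, and $C\le\gamma\epsilon+o(\epsilon)$ as $\epsilon\to0$, uniformly over admissible $R$. This includes the periodic guide $R=0$.*

*(b) Let $R$ be given by (17), with any $A\ge21$ and any integer $s\ge23$. For every $\delta>0$, with probability $1-O(\epsilon^2)$,*

$$|C-\gamma\epsilon|\le\delta\,\epsilon .$$

*(c) For $f=\cos x$ one has $\gamma>0$.*

### A. Upper bound

Fix $n$, a small $K_1$ and a large $K_2$. We have $C\le n^{-1}\int\log\|\tilde L_n\|\,d\mu$.

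Orbits which meet $\mathcal B$ within $n$ steps contribute $O(\epsilon^{17}\log\frac1\epsilon)$. All other orbits stay in their initial piece, and they fall into three classes.

- Those in $V$ contribute at most $cK_1\epsilon$, by subadditivity, invariance of $\mu$ and (11).
- For those in $V_0\cap Z$ we have $\tilde L_n=L_n$, and (14) applies.
- Those starting in $K>K_2$ stay in $K\ge K_2/2$, and (7) applies.

Therefore

$$\limsup_{\epsilon\to0}\frac C\epsilon\le cK_1+2\int_{K_1}^{K_2}\frac{h_n(K)}{K^2}dK+c\,\frac{\log K_2}{K_2},$$

with $c$ depending only on $f$. Letting $n\to\infty$ and then $K_2\to\infty$ gives

$$\limsup_{\epsilon\to0}\frac C\epsilon\le cK_1+2\int_{K_1}^{\infty}\frac{h(K)}{K^2}dK<\infty. \tag{20}$$

The inequality in (a) follows as $K_1\to0$.

### B. Lower bound

Fix $Z$ and a wall for which (18) holds. Then $\mu(G)$ has order $\epsilon$. Let $T_k$ be the time of the $k$-th return to $G$, and put

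$$J_k=\int_G\log\|L_{T_k}\|\,d\mu .$$

We have $J_1\le\int\log\|L\|\,d\mu<\infty$. The theorems of Kingman and Birkhoff for the return map, followed by Kac's formula, give

$$\lim_{k\to\infty}\frac{J_k}k=\int_G\lambda\,T_1\,d\mu\le C .$$

For $k\ge2$, apply (18) at the $k$-th return. The return map preserves $\mu$ on $G$, and $\int_GT_{2k}\,d\mu\le2k$. Jensen's inequality therefore gives

$$J_{2k}\ge2J_k-B\mu(G)\log\frac{2k}{\epsilon\,\mu(G)}\ge2J_k-c_2\,\epsilon\log\frac k\epsilon .$$

Dividing by $2k$ and summing over $k=n,2n,4n,\dots$, we obtain

$$C\ge\frac{J_n}n-c_3\,\epsilon\,\frac{\log(n/\epsilon)}n, \tag{21}$$

with $c_3$ independent of $n$.

Take $n=mn_0$. Apart from a set of measure $O(n\epsilon^{3/2})=o(\epsilon)$, the points of $Z$ lie in $G$ together with their first $n$ iterates, so that $T_n=n$. Since $\ell_n$ is bounded on $Z$, (16) gives $J_n/n\ge(\gamma_Z-o(1))\epsilon$. Then (21) becomes

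$$\frac C\epsilon\ge\gamma_Z-\frac{c_3}{c_0m}-o(1).$$

Since $m$ is arbitrary, comparison with (20) bounds $\gamma_Z$ independently of $Z$. Hence $\gamma<\infty$, which completes (a). Choosing first $Z$ with $\gamma_Z$ close to $\gamma$, and then $m$ large, proves (b).

### C. The cosine corrugation

For $f=\cos x$, the shift $u\mapsto u+\pi$ turns $S_K$ into Chirikov's map with kick $K\sin u$. By [9, Theorem 1.1], and quantitatively by [10], its metric entropy is positive for all sufficiently large $K$. This proves (c), and it is the only step that relies on those results. ∎

By a diagonal argument, one may let $A=A(\epsilon)\to\infty$ slowly enough in (b) and still have $C/\epsilon\to\gamma$ in probability. The imperfection is then smaller than every power of $\epsilon$.

For $R=0$ the set $V$ is invariant, and (11) also locates the capacity. For fixed small $K_1$, the rays with $\sin^2\theta\ge4\epsilon/K_1$ fill all of phase space except a fraction $O(\epsilon)$. Yet they contribute at most $cK_1\epsilon$ to $C$.

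## VIII. Conclusions

The capacity of a smooth periodic guide is at most linear in the corrugation depth, with slope bounded by the integral (1) of the standard map entropy. This slope is attained after a typical static deformation of arbitrarily high order in the depth, so the constant in (a) cannot be lowered within the admissible class. For the cosine wall with such a deformation, the linear onset suggested by the fit of [1] becomes a theorem on the infinite time capacity.

The lower bound for $R=0$ remains open. On a periodic wall a ray may come back very close to the same phase, and then the curvature at one reflection cannot be varied on its own. The 3D guide is not covered, because the invariant curves which prevent a ray from turning back are not available there. We have not evaluated $\gamma$ and make no claim that it equals the fitted value 2.4.

## Data availability statement

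The work is analytical and no data were generated.

## Appendix A: invariant curves

We use two twist theorems. Both assume the intersection property: every curve of the relevant class (closed and non-contractible in the first theorem, quasi-periodic in the second) meets its image.

*Small twist theorem* [17]. There are $r$ and $\delta>0$, independent of $\eta\in(0,1]$, for which the following holds. A map $(u,I)\mapsto(u+\eta I,I)+\eta\,\Phi(u,I)$ on $\mathbb T\times[2,3]$, with the intersection property and $\|\Phi\|_{C^r}\le\delta$, has an invariant $C^1$ graph of slope at most 1.

*Quasi-periodic twist theorem* (a special case of [18]). There is $\delta>0$ for which the following holds. Let $\Phi$ be defined on $\mathbb T^2\times[1,2]$, with $\|\Phi\|_{C^{19}}\le\delta$. If the map $(x,\omega)\mapsto(x+\omega,\omega)+\Phi(x,\alpha x,\omega)$ has the intersection property, it has an invariant quasi-periodic curve separating the two sides of the strip.

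Both theorems apply to the reflected strips, by changing the signs of the variables.

For the reflection map, $\bar v_x\,d\bar x-v_x\,dx$ is the differential of the path length [1], which is bounded on the strips considered. The signed area between a periodic or quasi-periodic curve and its image therefore has zero mean per unit length. If the two curves were disjoint, this mean would be nonzero. Hence $M$ and its iterates have the intersection property.

On $1\le|\omega|\le2$, equation (5) gives $M(x,\omega)=(x+\omega,\omega)+O(\epsilon)$ in $C^{19}$. For every $\phi$ there is thus an invariant curve in each of the two strips. Near these curves $M$ is a homeomorphism preserving their sides, and everywhere it changes $\theta$ by only $O(\epsilon)$. No orbit can cross them.

An orbit through $Z^+$ therefore has $\omega\ge1$ at all times, or $\omega\le-1$ at all times. The intermediate reflections on the upper wall do not reverse its horizontal velocity. Thus $x$ is strictly monotone along the ray.

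## Appendix B: the almost invariant vector field

We work in the coordinates (8) on $|I|\le6$, shrinking the strip slightly when maps are composed. There $K$ is comparable with $\kappa$. Let

$$H(u,I)=\Bigl(u+\frac{2\pi p+\eta I}q,\ I\Bigr).$$

By (i), $M_0=H+O(q\kappa/\eta)$ in every $C^r$. For $j\le q$, the affine maps $H^j$ have bounded linear parts. The map $H^{-j}M_0^j$ is the composition of the $j$ maps $H^{-i-1}M_0H^i$, each within $O(q\kappa/\eta)$ of the identity. Since $q^2\kappa/\eta=O(\eta^2)$, we obtain $M_0^j=H^j+O(\eta^2)$ in every $C^r$. In particular,

$$F:=M_0^q-(2\pi p,0)=(u+\eta I,\ I)+O(\eta^2).$$

For small $K_1$, the small twist theorem gives an $F$-invariant graph in each of the strips $2\le|I|\le3$. The annulus between them is $F$-invariant. The union of its first $q$ images under $M_0$ is the set $U$ required in Section IV.

To construct $Y$, let $\Delta g=g\circ F-g$. Since $F-\mathrm{id}=O(\eta)$ in every $C^r$, the mean value formula gives $\|\Delta g\|_{C^{r-1}}=O(\eta\|g\|_{C^r})$. Hence $\Delta^j\mathrm{id}=O(\eta^j)$ in every $C^r$, for each fixed $j\ge1$.

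Following [12], consider the Newton polynomial

$$\Pi_{\mathbf x}(t)=\sum_{j=0}^{60}\binom tj\,\Delta^j\mathrm{id}(\mathbf x).$$

It equals $F^j\mathbf x$ at $t=j=0,\dots,60$. For $j\ge1$, its $j$-th derivative is $O(\eta^j)$ on $[0,60]$. The field $Y_0(\mathbf x)=\eta^{-1}\Pi_{\mathbf x}'(0)$ satisfies $Y_0=(I,0)+O(\eta)$ in $C^1$.

The maps $M_0$ and $F$ commute. Thus $\Pi_{M_0\mathbf x}$ interpolates the curve $t\mapsto M_0(\Pi_{\mathbf x}(t))$ at the same nodes. By the chain rule, the 61st derivative of this curve is $O(\eta^{61})$. The interpolation error formula for the derivative at $t=0$ gives

$$DM_0\,Y_0=Y_0\circ M_0+O(\eta^{60})=Y_0\circ M_0+O(\kappa^{12}).$$

Invariance of $\mu$ implies $\det DM_0=\varrho(\omega)/\varrho(\bar\omega)$. The field

$$Y=\bigl(\varrho(\omega)/\varrho(2\pi p/q)\bigr)^{1/2}\,Y_0$$

therefore satisfies (9) for $R=0$, the prefactor being $1+O(\eta)$ in $C^1$.

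Finally, by (ii), an admissible $R$ changes $M$ and $L$ in these coordinates by $O(\epsilon^{19}q/\eta)$. This is $O(\kappa^{12})$ because $\epsilon\le\kappa$, so (9) holds for every admissible $R$.
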